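\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\para}{\subsection{}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\can}{\nabla^{\mathsf{can}}}
\newcommand{\hres}{\mathsf{hres}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
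\DeclareMathOperator{\rk}{rk}

\title[The genus one invariant of Kuznetsov's categories]{Computing the genus one invariant of Kuznetsov's Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $g=1$, $n=1$ categorical enumerative invariant of the connected Calabi--Yau categories that Kuznetsov attaches to hypersurfaces in varieties with a rectangular Lefschetz decomposition. In every dimension, and for every splitting of the Hodge filtration, it is the logarithmic derivative of an explicit power of the discriminant.

For plane cubics this is the formula $-E_2/24$ of C\u ald\u araru and Tu. Other cases, such as cubic sevenfolds, give categories that are not derived categories of varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
Costello~\cite{Cos} associated Gromov--Witten type invariants to a smooth and proper Calabi--Yau category with a splitting of its Hodge filtration. C\u ald\u araru and Tu~\cite{CT2} gave explicit formulas for them, and Amorim and Tu~\cite{AT} proved that they are Morita invariant. The definition never refers to a space. It therefore supplies a B-model for Calabi--Yau categories that have no underlying variety.

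\para
The first non-trivial computation in positive genus was made in~\cite{CT1}. For the derived category of an elliptic curve, with the monodromy invariant splitting, it gives
\begin{equation}\label{eq:CT}
F_{1,1}(\xi)=-\frac1{24}E_2(q)=\frac1{24}\,q\frac{d}{dq}\log\Delta(q)^{-1},
\end{equation}
where $\Delta$ is the modular discriminant.

Later work on the B-model has concentrated on Calabi--Yau varieties. Shen and Tu~\cite{ST} proved the dilaton, string and divisor equations, and deduced the holomorphic anomaly equations for threefolds. Tu~\cite[Proposition 4.10]{Tu} used the genus one invariant to construct a flat connection over the moduli space of a threefold. C\u ald\u araru, Fang and Tu~\cite{CFT} analyzed semistable degenerations and nodal threefolds, and evaluated the genus one invariant of the mirror quintic.

\para\label{par:setup}
In this paper we extend~\eqref{eq:CT} to Kuznetsov's categories~\cite{Kuz}. Let $M$ be a smooth connected projective variety of dimension $N$, and let $L$ be a very ample line bundle with $\omega_M\cong L^{-m}$, $m\geq1$. Assume that there is a semiorthogonal decomposition
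\[ \Perf(M)=\langle \cB,\ \cB\otimes L,\ \ldots,\ \cB\otimes L^{m-1}\rangle, \]
and that $d=N+1-2m$ is positive. For $X\in|L|$ define $\cA_X$ by
\[ \Perf(X)=\langle \cA_X,\ \cB|_X,\ \ldots,\ \cB\otimes L^{m-2}|_X\rangle. \]
If $X$ is smooth, then $\cA_X$ is Calabi--Yau of dimension $d$. We assume that it is then \emph{connected}: $HH_i(\cA_X)=0$ for $i>d$, and $HH_d(\cA_X)$ is a line.

These assumptions hold with $m=1$ for every Fano variety of dimension at least two with very ample anticanonical bundle; in that case $\cA_X=\Perf(X)$. By Griffiths' description of the Hodge groups~\cite{Gri}, they also hold for $M=\PP^{km-1}$ and $L=\cO(k)$, for all $k\geq3$ and $m\geq1$. Cubic sevenfolds are the case $k=m=d=3$. There $HH_0(\cA_X)$ has dimension two, so $\cA_X$ is not the derived category of a threefold.

\para
Let $\PP^\circ\subset|L|$ be the locus of hypersurfaces that are smooth or have a single node, and let $D\subset\PP^\circ$ be the divisor of singular ones. Write $\cH_i$ for the $i$-th relative Hochschild homology sheaf of the family $\cA_X$ over $\PP^\circ$. Set
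\begin{equation}\label{eq:N}
\chi=\sum_i(-1)^{d-i}\rk\cH_i,\qquad
\cN=(\det\cH_{-d})^{-\chi}\otimes\bigotimes_{|i|\leq d}(\det\cH_i)^{-6(-1)^{d-i}i}.
\end{equation}
Away from $D$, a splitting $s$ of the Hodge filtration turns the Gauss--Manin connection into a connection $\nabla^s$ on each $\cH_i$, and hence on $\cN$. A tangent vector $v$ gives a Kodaira--Spencer class $\kappa_v\in HH_{d-2}(\cA_X)$, which we use as the insertion. Both constructions are recalled in~(\ref{par:GM}). Our main result is the following.

\begin{Theorem}\label{thm:main}
The line bundle $\cN$ has a section $\sigma$, unique up to a constant, with
\[ \operatorname{div}\sigma=\frac{(d+1)(3d+2)}{2}\,D. \]
For every smooth $X\in|L|$, every splitting $s$ and every tangent vector $v$ to $|L|$ at $X$, the genus one invariant of $\cA_X$ is
\[ F^s_{1,1}(\kappa_v)=\frac1{24}\,\frac{\nabla^s_v\sigma}{\sigma}. \]
\end{Theorem}

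\para
For plane cubics $\sigma$ is $\Delta^{-1}$, and we recover~\eqref{eq:CT}; see~(\ref{par:elliptic}). For hypersurfaces in projective space with $d\neq2$ the classes $\kappa_v$ fill out $HH_{d-2}$, which is the only degree in which $F_{1,1}$ can be non-zero. So the theorem gives the entire primary invariant, over the whole moduli space. To our knowledge no such formula was available for a family of Calabi--Yau categories, like that of cubic sevenfolds, none of whose members is the derived category of a variety.

Most of the proof applies to more general families. We call a family of categories \emph{Calabi--Yau of dimension $d$} if its relative Serre functor is the shift by $d$, up to a line bundle from the base.

\begin{Theorem}\label{thm:general}
Let $Y\to S$ be a flat projective morphism of smooth varieties. Assume that its singular fibers lie over a smooth divisor $D$ and have a single node each. Let $\cA\subset\Perf(Y)$ be an $S$-linear semiorthogonal component that is Calabi--Yau of dimension $d\geq1$, with connected fibers over $S\setminus D$. Define $\cN$ by~\eqref{eq:N}, and put $\omega^s(v)=F^s_{1,1}(\kappa_v)$.
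\begin{enumerate}
\item[(a)] The connection $\can=\nabla^s-24\,\omega^s$ on $\cN|_{S\setminus D}$ is flat and does not depend on $s$.
\item[(b)] It has logarithmic poles along $D$.
\item[(c)] Suppose that $S$ is open in $\PP^r$, with complement of codimension at least two, and that $D$ is irreducible or empty. Then some positive power of $\cN|_{S\setminus D}$ has a nowhere vanishing algebraic section, and every such section is horizontal.
\end{enumerate}
\end{Theorem}

\para
For Calabi--Yau manifolds there is a different genus one B-model, the analytic torsion of~\cite{BCOV}. It was expressed through discriminants in examples by Fang--Lu--Yoshikawa~\cite{FLY} and Eriksson--Freixas i Montplet--Mourougane~\cite{EFM}; see also~\cite{TY} for a Landau--Ginzburg counterpart. Our $\cN$ is modeled on the determinant line of that theory. Its metric methods do not apply to $\cA_X$ when $m>1$, and we make no use of them.

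Our plan follows that of~\cite{CT1}: show that the invariant is holomorphic, control it at the boundary, and conclude by a global argument. As in~\cite{CFT}, control at the boundary comes from evaluating ribbon graphs in a cyclic model over a discrete valuation ring. The arguments of~\cite{CFT} use the geometry of a Calabi--Yau variety. We replace them by Proposition~\ref{prop:lattice}, which shows that the Calabi--Yau property of a semiorthogonal component keeps all torsion in its Hochschild homology above degree $d$.

\para
We expect $\can$ to have finite monodromy for every algebraic family of smooth, proper, connected Calabi--Yau categories. We do not prove this. Our argument needs nodal degenerations and a base without holomorphic $1$-forms. It also says nothing about genus greater than one.

\subsection{Outline of the paper}
Section~\ref{sec:kuz} constructs Kuznetsov's categories over a base. Section~\ref{sec:formalism} recalls the formula for $F_{1,1}$, and Section~\ref{sec:conn} constructs $\can$. Section~\ref{sec:node} describes Hochschild homology near a nodal fiber, and Section~\ref{sec:pole} uses this to bound the pole of $\can$. The degree of $\cN$ is computed in Section~\ref{sec:degree}. The last section proves both theorems.

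\subsection{Standing assumptions}
Varieties are over $\C$, and categories are $\mathbb Z$-graded dg categories. Splittings preserve degrees. The Gauss--Manin connection means Getzler's connection on periodic cyclic homology~\cite{She}; it is compared with the classical one only in~(\ref{par:elliptic}). From the theory of categorical invariants we use three results, each stated where it is needed: the graph formula of~\cite{CT2}, the cyclic models and Morita invariance of~\cite{AT}, and the divisor equation of~\cite{ST}.

\section{Kuznetsov's categories in families}\label{sec:kuz}

In this section we check that the family $\cA_X$ is Calabi--Yau over the whole linear system, singular members included. The argument is Kuznetsov's~\cite{Kuz}, carried out over a base.

\para
Let $S\to|L|$ be a morphism from a smooth variety, and let $\zeta$ be the pull-back of $\cO(1)$. Let $j:Y\to M\times S$ be the pull-back of the universal hypersurface. Then $\cO(Y)=L\otimes\zeta$ and $\omega_{Y/S}=L^{1-m}\otimes\zeta$. There are triangles of $S$-linear dg functors
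\[ G\otimes L^{-1}\zeta^{-1}\to G\to j_*j^*G,\qquad
j^*j_*F\to F\to F\otimes L^{-1}\zeta^{-1}[2]. \]
Put $\cB_k=(\cB\otimes L^k)\boxtimes\Perf(S)$. The first triangle shows that $j^*$ embeds $\cB_0,\ldots,\cB_{m-2}$ fully faithfully and semiorthogonally. Thus
\[ \Perf(Y)=\langle\cA,\ j^*\cB_0,\ \ldots,\ j^*\cB_{m-2}\rangle,\qquad
\cA=\{F\mid j_*F\in\cB_{-1}\}. \]
Let $\pr:\Perf(Y)\to\cA$ be the left adjoint of the inclusion.

\begin{Proposition}\label{prop:serre}
The Serre functor of $\cA$ over $S$ is $F\mapsto F\otimes\zeta^m[d]$.
\end{Proposition}

\begin{proof}
Take $F\in\cA$ and $1\leq k\leq m-1$, and tensor the second triangle with $L^k$. Its first term then lies in $j^*\cB_{k-1}$, which is killed by $\pr$. Hence $\pr(F\otimes L^k)\cong\pr(F\otimes L^{k-1})\otimes\zeta^{-1}[2]$. By relative duality and adjunction, the inverse Serre functor of $\cA$ sends $F$ to
\[ \pr(F\otimes L^{m-1})\otimes\zeta^{-1}[1-N]\cong F\otimes\zeta^{-m}[2m-1-N]. \qedhere \]
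\end{proof}

\para
Hochschild homology is additive, so
\begin{equation}\label{eq:add}
HH_\bullet(Y/S)=HH_\bullet(\cA/S)\oplus\big(HH_\bullet(\cB)^{\oplus(m-1)}\otimes\cO_S\big).
\end{equation}
Write $e$ for the topological Euler characteristic. Since $HH_\bullet(\cB)$ has Euler characteristic $e(M)/m$ and $d\equiv N+1\pmod 2$, we get, for smooth $X$,
\begin{equation}\label{eq:chi}
m\chi=(-1)^N\big((m-1)\,e(M)-m\,e(X)\big).
\end{equation}

We also recall some facts about dual varieties~\cite[Chapters 1, 2]{GKZ}. The complement of $\PP^\circ$ in $|L|$ has codimension at least two, the universal hypersurface is smooth, and $D$ is smooth and either irreducible or empty. The degree of $D$ is
\begin{equation}\label{eq:delta}
\delta=(-1)^N\int_M\frac{c(T_M)}{(1+h)^2},\qquad h=c_1(L).
\end{equation}
So Theorem~\ref{thm:general} applies with $S=\PP^\circ$.

\section{Costello's formalism in genus one}\label{sec:formalism}

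In this section we recall the formula for $F_{1,1}$, and we explain why it makes sense over a local ring.

\para
Consider a smooth, proper, connected Calabi--Yau category of dimension $d\geq1$ over a field of characteristic zero. A generator $\Omega$ of $HH_d$ lifts uniquely to negative cyclic homology. It determines a finite dimensional, strictly unital, cyclic $A_\infty$ model $A$~\cite{AT}. The trace of $A$ is $\langle\Omega,-\rangle$, where $\langle-,-\rangle$ is the Mukai pairing.

The isomorphism $HH^\bullet\cong HH_{d-\bullet}$ makes Hochschild homology a Frobenius algebra with unit $\Omega$. In supertraces we give $HH_i$ the parity of $d-i$.

Let $(C,b,B)$ be the normalized Hochschild chain complex of $A$, and let $u$ have degree $-2$. The Mukai pairing extends to the higher residue pairing on $C[[u]]$, by
\[ \langle u^ix,u^jx'\rangle_\hres=(-1)^iu^{i+j}\langle x,x'\rangle. \]
A \emph{splitting} is a section $s$ of $HC^-_\bullet\to HH_\bullet$ with $\langle sx,sx'\rangle_\hres=\langle x,x'\rangle$. Splittings exist because the Hodge to de Rham spectral sequence degenerates~\cite{Kal}.

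\para
Given $s$, choose an operator $S_1$ of degree two on $C$ with $[b,S_1]=-B$, such that $x+uS_1x$ represents $s(x)$ modulo $u^2$ for every cycle $x$. Let $\beta$ be the symmetrization of the bilinear form $\langle S_1-,-\rangle$. For a cycle $y\in C_{d-2}$, the graph formula~\cite[Theorem 9.1]{CT2} reads
\begin{equation}\label{eq:F}
F^s_{1,1}(y)=\frac1{24}\rho_1(S_1y)-\frac14\rho_2(y)-\frac12\beta(\rho_0y).
\end{equation}
Here $\rho_0,\rho_1,\rho_2$ are the operations of the three ribbon graphs in the string vertices of~\cite{CT1}, suitably oriented. We need only the following facts about them.
\begin{itemize}
\item They are contractions of the products of $A$ with its pairing and the inverse pairing. The same holds for the chain level Mukai pairing.
\item $\rho_0:C\to C\otimes C$ is a chain map of degree $-d$. It induces the coproduct of the Frobenius algebra.
\item $\rho_1$ is a chain map to the ground field. It induces $z\mapsto\str(z\,\cdot)$.
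\end{itemize}
By~\cite{AT} the value of~\eqref{eq:F} depends only on the category, $\Omega$, $s$ and the class of $y$. Replacing $\Omega$ by $c\,\Omega$ divides it by $c$.

If $s'\equiv s\circ(1+ur)$ modulo $u^2$ is another splitting, then~\eqref{eq:F} gives
\begin{equation}\label{eq:giv}
F^{s'}_{1,1}(y)-F^s_{1,1}(y)=\frac1{24}\str\big((ry)\,\cdot\big)-\frac12\str\big(r\circ(y\,\cdot)\big).
\end{equation}
This is the $(1,1)$ case of Givental's action, with $\psi=u$, and it fixes our signs.

\begin{Lemma}\label{lem:cyclic}
Let $R$ be a regular local $\C$-algebra, and let $A$ be a non-zero dg algebra over $R$ that is perfect as an $R$-module. Suppose that $A\cong A^\vee[-d]$ as bimodules, with $d\geq1$, and that $HH_i(A/R)=0$ for $i<-d$. Then $A$ has a strictly unital cyclic $A_\infty$ model that is finite and free over $R$.
\end{Lemma}

\begin{proof}
Transfer the structure to a finite free complex whose differential vanishes modulo the maximal ideal. The unit is part of a basis, so the transferred structure can be taken strictly unital.

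The bimodule isomorphism is given by a functional on the lowest group $HH_{-d}(A/R)$, which equals $HC_{-d}(A/R)$. Since $HC_i(R/R)=0$ for $i<0$, this functional lifts to a unital Calabi--Yau structure in the sense of~\cite[Section 3]{AT}. That section associates to it a closed invariant $2$-form. The constant term of this form is a quasi-isomorphism between minimal complexes, hence an isomorphism.

The unital Darboux construction~\cite[proof of Proposition 3.9]{AT} now makes the form constant, which gives the cyclic model. These constructions invert only positive integers and the constant term. They therefore work over $R$, as was observed in~\cite[Lemma 3.2]{CFT}.
\end{proof}

\para\label{par:regular}
Suppose in addition that $A$ is smooth over $R$, with a splitting defined over $R$. Its Hochschild homology is then free, so $C$ is homotopy equivalent to its homology and $S_1$ can be chosen over $R$. Formula~\eqref{eq:F} takes values in $R$ and commutes with specialization. Thus $F_{1,1}^s$ is algebraic in smooth families and compatible with base change; compare~\cite[Section 7.1]{ST}.

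\section{The genus one connection}\label{sec:conn}

In this section we prove Theorem~\ref{thm:general}(a). It holds for any smooth and proper family of connected Calabi--Yau categories over a smooth base. For threefolds it is a variant of~\cite[Proposition 4.10]{Tu}.

\para\label{par:GM}
For a finite free $A_\infty$ algebra $(A,\mu)$ over the base and a vector field $v$, the Gauss--Manin connection is given on chains by
\begin{equation}\label{eq:GM}
u\nabla_v=u\,v-b^{1|1}(v\mu\,|\,-)-uB^{1|1}(v\mu\,|\,-).
\end{equation}
On homology it is flat and preserves the higher residue pairing~\cite{She}. Given a splitting, define $\theta_v:\cH_i\to\cH_{i-2}$ and the connection $\nabla^s$ on $\cH_i$ by
\begin{equation}\label{eq:nablas}
u\nabla_v s(x)\equiv s(\theta_vx)+u\,s(\nabla^s_vx)\pmod{u^2}.
\end{equation}
The Mukai pairing makes the connections on $\cH_i$ and $\cH_{-i}$ dual to each other.

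We put $\kappa_v=-\theta_v\Omega$. Since $\theta_v$ is the cap product with a Hochschild cocycle, multiplication by $\kappa_v$ is $-\theta_v$. The $1$-form $\omega^s(v)=F_{1,1}^s(\kappa_v)$ is regular by~(\ref{par:regular}), and it does not change when $\Omega$ is rescaled.

\begin{Proposition}\label{prop:conn}
The connection $\can=\nabla^s-24\,\omega^s$ on $\cN$ is independent of $s$ and flat.
\end{Proposition}

\begin{proof}
Let $s'\equiv s\circ(1+ur)$ modulo $u^2$. By~\eqref{eq:nablas} we have $\nabla^{s'}=\nabla^s+[\theta,r]$. Put $\tau_i=\tr(r\theta\,|\,\cH_i)$. The connection on $\det\cH_i$ changes by $\tau_{i+2}-\tau_i$. On $\cH_d$ this change is $-\tau_d$, so on the dual line $\cH_{-d}$ it is $\tau_d$. On $\cN$ it is therefore
\[ -\chi\tau_d-6\sum_i(-1)^{d-i}\,i\,(\tau_{i+2}-\tau_i)=-\chi\tau_d+12\str(r\theta). \]
On the other hand $r\kappa=-\tau_d\,\Omega$, so~\eqref{eq:giv} gives
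\[ \omega^{s'}-\omega^s=-\frac{\chi}{24}\tau_d+\frac12\str(r\theta). \]
This proves that $\can$ is independent of $s$.

Flatness can be checked on the formal neighborhood of a point. Extend a splitting from that point by parallel transport of its opposite filtration. Then~\eqref{eq:nablas} holds exactly, not only modulo $u^2$. It follows that $\nabla^s$ is flat and that $\theta$ is $\nabla^s$-closed. Choose $\Omega$ with $\nabla^s\Omega=0$. For commuting vector fields $v,w$ we then have $\nabla^s_v\kappa_w=\nabla^s_w\kappa_v$.

For such $s$ and $\Omega$, the divisor equation~\cite[Theorem 6.5]{ST} for families of cyclic $A_\infty$ algebras states that
\[ F^s_{1,2}(\kappa_v,x)=v\big(F^s_{1,1}(x)\big)-F^s_{1,1}(\nabla^s_vx). \]
Take $x=\kappa_w$ and antisymmetrize in $v$ and $w$. Since $F^s_{1,2}$ is symmetric, we get $d\omega^s=0$.
\end{proof}

\section{Hochschild homology near a nodal fiber}\label{sec:node}

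In this section we describe the lattice formed by the Hochschild homology of $\cA$ at a point of $D$.

\para\label{par:local}
Restrict the family of Theorem~\ref{thm:general} to a smooth curve transverse to $D$. Let $R$ be the local ring of the curve at a point of $D$, with uniformizer $t$ and fraction field $K$. We now write $Y$ for the family over $R$, and $n$ for its relative dimension. The scheme $Y$ is regular, and $t$ has a single critical point on it, which is non-degenerate.

Let $A$ be the derived endomorphism algebra of a generator of $\cA$. It is perfect over $R$, it is smooth over $K$, and $A\cong A^\vee[-d]$. Put $H_i=HH_i(A/R)$.

The relative cotangent complex is $\LL=[\cO_Y\xrightarrow{dt}\Omega^1_Y]$. By~\cite{BF},
\[ HH_i(Y/R)=\bigoplus_{p-q=i}H^q(Y,\textstyle\bigwedge^p\LL). \]
These modules are finitely generated and vanish for $i\ll0$. The module $H_i$ is a direct summand of $HH_i(Y/R)$.

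\begin{Lemma}\label{lem:parity}
The torsion submodule of $H^q(Y,\bigwedge^p\LL)$ has length at most one, and it vanishes unless $p+q=n+1$. Hence the torsion of each $H_i$ has length at most one, and it occurs only for one parity of $i$.
\end{Lemma}

\begin{proof}
Let $\cK=(\Omega_Y^\bullet,dt\wedge)$, and let $\cK^{>p}$ be the subcomplex of forms of degree greater than $p$. Then $\bigwedge^p\LL=(\cK/\cK^{>p})[p]$. This gives an exact sequence
\begin{equation}\label{eq:les}
H^{p+q}(\cK)\to H^q(\textstyle\bigwedge^p\LL)\to H^{p+q+1}(\cK^{>p})\to H^{p+q+1}(\cK).
\end{equation}
The complex $\cK$ is the Koszul complex of a reduced point, so $\cK\simeq\C[-n-1]$. It suffices to show that the kernel of the last map is torsion free.

Fix $j$ and consider $\bigoplus_{p\in\mathbb Z}H^j(\cK^{>p})$. It is a module over $R[\partial]$, where $\partial$ acts by the inclusions $\cK^{>p}\subset\cK^{>p-1}$. Saito's strictness theorem for projective direct images~\cite[Th\'eor\`eme 5.3.1]{Sai} identifies it with the associated graded of a Hodge module on the curve, namely a cohomology of the direct image of $\omega_Y$. Such an associated graded is a Cohen--Macaulay module of dimension one on the cotangent bundle~\cite[Lemme 5.1.13]{Sai}. So no non-zero element is killed by powers of both $t$ and $\partial$. The kernel in question is killed by a power of $\partial$, and is therefore torsion free.
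\end{proof}

\begin{Lemma}\label{lem:eta}
There is a class $\eta\in HH^2(A/R)$ such that the cone of $\eta:A\to A[2]$ is a perfect bimodule.
\end{Lemma}

\begin{proof}
The map $\iota:Y\times_RY\to Y\times_\C Y$ embeds a Cartier divisor with trivial normal bundle in a regular scheme. So the structure sheaf of the diagonal fits in a triangle
\[ \iota^*\iota_*\cO_{\mathrm{diag}}\to\cO_{\mathrm{diag}}\to\cO_{\mathrm{diag}}[2] \]
whose first term is perfect. Complexes on $Y\times_RY$ are $R$-linear bimodules over $\Perf(Y)$~\cite{Toe}. The projection $\Perf(Y)\to\cA$ is a localization, so induction along it sends the diagonal bimodule to the diagonal bimodule. Induction also preserves perfect bimodules. The induced triangle gives $\eta$.
\end{proof}

\para
For a lattice description of the Mukai pairing, put
\[ H_i^\#=\{x\in H_i\otimes K\mid\langle x,H_{-i}\rangle\subset R\}. \]
The next proposition is the main technical result of the paper. Its proof uses Tate cohomology in the sense of Buchweitz~\cite{Buc}.

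\begin{Proposition}\label{prop:lattice}
\leavevmode
\begin{enumerate}
\item[(i)] $H_i$ is free for $i\leq d$. In particular it is zero for $i<-d$.
\item[(ii)] The modules $H_{d+1},H_{d+3},\ldots$ have the same finite length, and $H_{d+2}=H_{d+4}=\cdots=0$.
\item[(iii)] $tH_i^\#\subset H_i$ for $|i|\leq d$.
\item[(iv)] $HH^0(A/R)=R$, and $H_d^\#$ is generated by the class $\Omega$ dual to the trace of $A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $E=A\otimes_RA^{\mathrm{op}}$. For an $E$-module $W$ consider the natural map
\[ \nu_W:\RHom_E(A,E)\otimes^{\mathbf L}_EW\to\RHom_E(A,W). \]
It is a quasi-isomorphism when $W$ is perfect. For $W=A$ we obtain a long exact sequence of $HH^\bullet(A/R)$-modules
\[ \cdots\to T^{j-1}\to P^j\to Q^j\to T^j\to\cdots, \]
where $Q^j=HH^j(A/R)$ and $T$ is the cohomology of the cone of $\nu_A$.

The Calabi--Yau property identifies both $P$ and $Q$. We have $E\cong\Hom_R(A,A)[-d]$, so $\RHom_E(A,E)\cong A[-d]$ and $P^j=H_{d-j}$. Also $\RHom_E(A,A)$ is the dual of the Hochschild chain complex, shifted by $-d$. This gives exact sequences
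\begin{equation}\label{eq:uct}
0\to\Ext^1_R(H_{j-d-1},R)\to Q^j\to\Hom_R(H_{j-d},R)\to0.
\end{equation}

Next we determine $T$. By Lemma~\ref{lem:eta}, $\eta$ acts invertibly on $T$. It acts locally nilpotently on $P$, because $P^j=0$ for $j\gg0$. Hence $T=Q[\eta^{-1}]$, and $T$ is a graded ring. For $j\gg0$ we have $T^j=Q^j$, and the last term of~\eqref{eq:uct} vanishes. By Lemma~\ref{lem:parity} and periodicity, each $T^j$ has length at most one, and $T$ is concentrated in one parity. If $T\neq0$, then its unit is non-zero, so this parity is even. Thus
\[ T=0\qquad\text{or}\qquad T=\C[\eta,\eta^{-1}]. \]
In both cases $Q^j\to T^j$ is surjective for $j\geq-1$. So $P^j\to Q^j$ is injective for $j\geq0$.

(i) Suppose that $P^j=H_{d-j}$ has torsion for some $j\geq0$. Then $Q^j$ has torsion, and by~\eqref{eq:uct} so does $H_{j-d-1}$. The integers $d-j$ and $j-d-1$ have opposite parities, which contradicts Lemma~\ref{lem:parity}. For $i<-d$ the module $H_i$ is therefore free of rank zero.

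(ii) By (i) and~\eqref{eq:uct} we have $Q^j=0$ for $j<0$. Hence $H_{d-j}\cong T^{j-1}$ for $j<0$.

(iii) Since $t$ kills $T^0$, the element $t\in Q^0$ lies in the image of $\nu_A$. Write $A$ as a filtered colimit of perfect $E$-modules. The source of $\nu$ commutes with colimits, so multiplication by $t$ factors as
\[ A\xrightarrow{\,f\,}W\xrightarrow{\,g\,}A \]
with $W$ perfect. The endomorphism $fg$ of $W$ has a trace in $HH_0(E/R)$. Over $K$ the bimodule $A$ is perfect as well, and this trace equals the trace of $gf$, which is $t\ch(A)$. Therefore
\[ t\ch(A)\in\bigoplus_{|i|\leq d}H_i\otimes H_{-i}. \]
By Shklyarov's theorem~\cite{Shk}, the Chern character $\ch(A)$ of the diagonal bimodule is the inverse of the Mukai pairing over $K$. This proves (iii).

(iv) By (i) and~\eqref{eq:uct} we have $Q^0=\Hom_R(H_{-d},R)=H_d^\#$, and the unit corresponds to the trace. Now $Q^0$ is a finite $R$-subalgebra of $HH^0(A_K)=K$. Hence it equals $R$.
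\end{proof}

\section{The pole along the discriminant}\label{sec:pole}

In this section we bound the pole of $\can$, keeping the notation of Section~\ref{sec:node}. The order of the pole, when greater than one, does not depend on the rational frame of $\cN$ in which it is measured.

\begin{Proposition}\label{prop:pole}
The connection $\can$ has at most a simple pole at $t=0$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:lattice}(i) and Lemma~\ref{lem:cyclic}, we may assume that $A$ is cyclic, finite and free over $R$. Then $\rho_0,\rho_1,\rho_2$, the Mukai pairing and the operator~\eqref{eq:GM} for $v=\partial_t$ are all defined on the complex $C$ over $R$. We call elements defined over $R$ \emph{integral}. We will construct a splitting $s$ over $K$ for which both $\omega^s$ and $\nabla^s$ have at most simple poles.

\smallskip
\emph{Step 1: the splitting.} Connes' operator $B:H_i\to H_{i+1}$ vanishes over $K$. By Proposition~\ref{prop:lattice}(i) it therefore vanishes over $R$ for $i\leq d-1$. For $i\leq d-2$ we obtain exact sequences of free modules
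\[ 0\to H_{i+2}\xrightarrow{\,u\,}H_i\big(C[u]/u^2\big)\to H_i\to0. \]
Choose $R$-linear sections $s_0$. For $i=d-1$ and $i=d$ let $s_0$ be the unique section over $K$.

Let $\gamma(x,x')$ be the coefficient of $u$ in $\langle s_0x,s_0x'\rangle_\hres$. It can be non-zero only if the degrees of $x$ and $x'$ add up to $-2$. Both degrees are then at most $d-2$, so $\gamma$ is integral.

Take any splitting $s'$ over $K$, and write $s'\equiv s_0+ur'$ modulo $u^2$. Compatibility with the pairings gives
\[ \langle r'x,x'\rangle-\langle x,r'x'\rangle=\gamma(x,x'). \]
Write $r'=r_++r$, with $r_+$ self-adjoint and $r$ anti-self-adjoint. Then $s=s'\circ\exp(-ur_+)$ is again a splitting, and $\langle rx,x'\rangle=\frac12\gamma(x,x')$. Thus
\begin{equation}\label{eq:r}
s\equiv s_0+ur\pmod{u^2},\qquad r(H_i)\subset H^\#_{i+2}\quad(i\leq d-2).
\end{equation}
Choose $S_1$ for $s$ over $K$. For an integral cycle $x$ of degree at most $d-2$, let $x+u\alpha_x$ be an integral representative of $s_0(x)$. Then
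\begin{equation}\label{eq:S1}
S_1x-\alpha_x\ \text{ is a cycle over $K$ whose class is }\ rx.
\end{equation}

\smallskip
\emph{Step 2: the form $\omega^s$.} By Proposition~\ref{prop:lattice}(iii) and (iv) we have $t\Omega\in H_d$. The operator $\theta=\theta_{\partial_t}$ is integral. So $\kappa_{t\partial_t}=-\theta(t\Omega)$ is represented by an integral cycle $y$. We check that each term of~\eqref{eq:F} lies in $R$.

This is clear for $\rho_2(y)$. By~\eqref{eq:r} and Proposition~\ref{prop:lattice}(iv) we have $ry=c\,\Omega$ with $c\in R$. So~\eqref{eq:S1} gives
\[ \rho_1(S_1y)=\rho_1(\alpha_y)+c\chi\in R. \]

For the last term, note that $\rho_0y$ is an integral cycle of degree $-2$ in $C\otimes C$. The K\"unneth formula has no Tor terms in this degree, since $H_i$ has torsion only for $i>d$. Hence
\[ \rho_0y=\sum_k x_k\otimes x'_k+bw, \]
where $w$ is integral and the $x_k,x'_k$ are integral cycles whose degrees lie in $[-d,d-2]$. Since $[b,S_1]=-B$, the value of $\langle S_1-,-\rangle$ on $bw$ is, up to sign, the value of $\langle B-,-\rangle$ on $w$. This is integral. By~\eqref{eq:r} and~\eqref{eq:S1},
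\[ \langle S_1x_k,x'_k\rangle=\langle\alpha_{x_k},x'_k\rangle+\langle rx_k,x'_k\rangle\in R. \]
The same argument applies with the two factors exchanged. So $\beta(\rho_0y)\in R$, and $\omega^s(t\partial_t)\in R$.

\smallskip
\emph{Step 3: the connection $\nabla^s$.} Let $i<0$, so that $i\leq d-2$. The operator $u\nabla_{\partial_t}$ acts on $C[u]/u^2$. The equation
\[ u\nabla_{\partial_t}s_0(x)=s_0(\theta x)+u\nabla^0x \]
therefore defines an operator $\nabla^0$ that preserves $H_i$. By~\eqref{eq:r} we have $\nabla^s_{\partial_t}=\nabla^0+[\theta,r]$, and $tr$ is integral by Proposition~\ref{prop:lattice}(iii). Thus $\nabla^s$ has at most a simple pole on $\det\cH_i$. By duality the same holds for $i>0$. Finally, $\cH_0$ does not occur in $\cN$.
\end{proof}

\section{The degree computation}\label{sec:degree}

In this section we return to the setting of~(\ref{par:setup}) and compute the degree of $\cN$. The method is a second order expansion of the Riemann--Roch formula, in the style of Libgober and Wood~\cite{LW}.

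\para
The line bundle $\cN$ extends uniquely to $|L|$, and its degree can be computed on a general line. Formation of the finitely many non-zero sheaves $\cH_i$ with $i\leq d$ commutes with restriction to such a line. So let $\pi:Y\to\PP^1$ be a general pencil, with $Y\subset M\times\PP^1$ and relative dimension $n=N-1$. Note that $n\equiv d\pmod 2$.

Let $\LL=[\cO(-Y)|_Y\to\Omega^1_M|_Y]$ be the relative cotangent complex, and put $\cE^{p,q}=R^q\pi_*\bigwedge^p\LL$. For $i=2p-n$ define
\[ a_i=(-1)^{n-p}\deg R\pi_*\textstyle\bigwedge^p\LL, \]
with $a_i=0$ if $p<0$. The degree of a torsion sheaf is its length.

\begin{Lemma}\label{lem:ai}
Let $|i|\leq d$. Then $\deg\cH_i=a_i$ if $i\equiv d\pmod 2$, and $\deg\cH_i=0$ otherwise. Moreover $a_{-d}=-m$, $a_i=0$ for $i<-d$, and $a_i$ is constant for $i>d$.
\end{Lemma}

\begin{proof}
We first show that $\cE^{p,q}$ modulo torsion is a trivial bundle when $p+q\neq n$.

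The complex $\bigwedge^p\LL$ is filtered, with graded pieces $\Omega_M^{p-k}(-kY)|_Y[k]$ for $0\leq k\leq p$. The Kodaira--Akizuki--Nakano vanishing theorem then gives $\cE^{p,q}\cong H^q(M,\Omega_M^p)\otimes\cO$ for $p+q<n$.

Now let $p+q>n$. If $p>n$, then $\cE^{p,q}$ is torsion. If $p\leq n$, consider the map
\[ \textstyle\bigwedge^p\LL\to R\mathcal Hom(\bigwedge^{n-p}\LL,\omega_{Y/\PP^1}) \]
given by the wedge product. Locally on $\PP^1$ it is the connecting map $\bigwedge^p\LL\to\cK^{>p}[p+1]$. By~\eqref{eq:les} it induces a surjection on $R^q\pi_*$, with torsion kernel. Grothendieck duality then identifies $\cE^{p,q}$ modulo torsion with the trivial bundle $(\cE^{n-p,n-q})^\vee$.

By Lemma~\ref{lem:parity}, torsion occurs only for $p+q=n+1$. Together with~\eqref{eq:add} this shows that, for $i\equiv d\pmod 2$,
\[ a_i=\deg\cH_i-\deg\cH_{i-1}, \]
and that $\deg\cH_{i-1}$ is the length of the torsion of $\cH_{i-1}$. Proposition~\ref{prop:lattice}(i) and (ii) now give every claim except the value of $a_{-d}$. For that, Propositions~\ref{prop:serre} and~\ref{prop:lattice}(iv) give $\cH_{-d}^\vee\cong HH^0(\cA/\PP^1)\otimes\cO(m)=\cO(m)$.
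\end{proof}

\begin{Proposition}\label{prop:degree}
We have $\deg\cN=\frac12(d+1)(3d+2)\,\delta$.
\end{Proposition}

\begin{proof}
For $l\equiv d+1\pmod 2$ put $g_l=a_{l-1}-a_{l+1}$. By Lemma~\ref{lem:ai} it vanishes for $|l|>d+1$. We compute the moments $\sum g_l$ and $\sum l^2g_l$.

Put $w=L^{-1}\zeta^{-1}$, where $\zeta=\cO_{\PP^1}(1)$. In the $K$-theory of $M\times\PP^1$,
\[ \sum_p(-z)^p\big[\textstyle\bigwedge^p\LL\big]=\displaystyle\lambda_{-z}(\Omega_M^1)\,\frac{1-w}{1-zw}. \]
To find the degree of the push-forward we apply $\zeta\,\partial/\partial\zeta$, set $\zeta=1$, and take the Euler characteristic on $M$. After multiplication by $(-1)^N(1-z)$ this gives
\begin{equation}\label{eq:G}
\sum_l g_l\,z^{(l+N)/2}=(-1)^N\chi\Big(M,\ \lambda_{-z}(\Omega^1_M)\,\frac{(1-z)^2L^{-1}}{(1-zL^{-1})^2}\Big).
\end{equation}
Both sides are rational functions of $z$. Put $z=e^{-\epsilon}$, and let $x_1,\ldots,x_N$ be the Chern roots of $T_M$. By Riemann--Roch,
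\[ \sum_lg_l\,e^{-l\epsilon/2}=(-1)^N\int_M\ \prod_{k=1}^N\frac{x_k\sinh\frac{\epsilon+x_k}2}{\sinh\frac{x_k}2}\cdot\frac{\sinh^2\frac\epsilon2}{\sinh^2\frac{\epsilon+h}2}. \]
Replacing $x_k$ and $h$ by $\epsilon x_k$ and $\epsilon h$, and dividing by $\epsilon^N$, does not change the integral. The integrand becomes
\[ \frac{c(T_M)}{(1+h)^2}\Big(1+\frac{\epsilon^2}{24}\big(N+2+2c_1(M)-2(1+h)^2\big)+O(\epsilon^4)\Big). \]
Since $c_1(M)=mh$, we have $N+2+2c_1(M)=(d+1)+2m(1+h)$. Also $\int_Mc(T_M)/(1+h)=e(M)-e(X)$. Using~\eqref{eq:chi} and~\eqref{eq:delta} we conclude that
\[ \sum_lg_l=\delta,\qquad\sum_ll^2g_l=\frac{(d+1)\delta+2m\chi}{3}. \]

The function $\phi(l)=\frac14\big(l^2-(d+1)^2\big)$ vanishes at $\pm(d+1)$ and satisfies $\phi(i+1)-\phi(i-1)=i$. Summation by parts gives $\sum_{|i|\leq d}i\,a_i=\sum_l\phi(l)g_l$. Hence
\[ \deg\cN=m\chi-6\sum_l\phi(l)g_l=m\chi-\frac{(d+1)\delta+2m\chi}2+\frac32(d+1)^2\delta. \]
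The terms involving $\chi$ cancel, and the result follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now assemble the results of the previous sections, and then work out two examples.

\subsection{Proof of Theorem~\ref{thm:general}}
Part (a) is Proposition~\ref{prop:conn}.

For (b), choose coordinates $t,x_1,x_2,\ldots$ on $S$ in which $D=\{t=0\}$, and a local frame of $\cN$. The pole order of the connection form along $D$ equals its pole order on a general transverse curve. By Proposition~\ref{prop:pole} the form is therefore $t^{-1}(f\,dt+\sum f_k\,dx_k)$, with $f$ and $f_k$ regular. It is closed by (a). This forces $f_k|_D=0$, and then $f|_D$ is locally constant. So the pole is logarithmic, with locally constant residue.

For (c), the bundle $\cN$ extends to $\cO(a)$ on $\PP^r$ for some $a$. If $D$ is non-empty, of degree $\delta$, then the $a$-th power of its equation trivializes $\cN^\delta$ on $S\setminus D$. If $D$ is empty, then $\cN$ carries a regular connection on a general line, so $a=0$.

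Let $\sigma$ be any nowhere vanishing section of a power of $\cN$ on $S\setminus D$. By (b), the $1$-form $\can\sigma/\sigma$ has a logarithmic pole along $D$. Its residue is a constant, because $D$ is irreducible. The residue theorem on a general line shows that this constant is zero. So the form is regular on $S$, and extends to $\PP^r$. Hence it vanishes. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:degree} we have $\cN\cong\cO\big(\frac12(d+1)(3d+2)D\big)$ on $\PP^\circ$. Regular functions on $\PP^\circ$ are constant, so $\sigma$ exists and is unique up to a constant. By Section~\ref{sec:kuz}, Theorem~\ref{thm:general}(c) applies, and $\can\sigma=0$. This says that $\nabla^s\sigma=24\,\omega^s\,\sigma$. \qed

\subsection{Elliptic curves}\label{par:elliptic}
Take $M=\PP^2$ and $L=\cO(3)$, so that $d=1$ and $\chi=0$. On the smooth locus the Mukai pairing identifies $\cN$ with $\cH_1^{-12}$. The modular discriminant is a nowhere vanishing section of $\cH_1^{12}$, and units on the smooth locus are constant. So $\sigma=\Delta(q)^{-1}\Omega^{-12}$ up to a constant, where $\Omega=2\pi i\,dz$ on $\C/(\mathbb Z+\mathbb Z\tau)$.

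As in~\cite{CT1}, identify Getzler's connection with the classical one, and let $\xi=d\bar z/(\tau-\bar\tau)$. The monodromy invariant splitting is $s(\xi)=(d\bar z-dz)/(\tau-\bar\tau)$. Then $\nabla_{q\partial_q}\Omega=-s(\xi)$, which means that $\nabla^s\Omega=0$ and $\kappa_{q\partial_q}=\xi$. Theorem~\ref{thm:main} gives
\[ F^s_{1,1}(\xi)=-\frac1{24}\,q\frac d{dq}\log\Delta=-\frac1{24}E_2. \]

\subsection{Cubic sevenfolds}
Take $M=\PP^8$ and $L=\cO(3)$. Then $d=3$, $\chi=168$ and $\delta=2304$. The bundles $\cH_{-3},\cH_{-1},\cH_1,\cH_3$ have ranks $1,84,84,1$. By~\eqref{eq:G} their degrees are $-3,-417,-1887,-2301$, which gives $\deg\cN=50688=22\,\delta$. The genus one invariant is thus $\frac1{24}\nabla^s\log\sigma$, where $\sigma$ is the $22$nd power of the discriminant of a cubic form in nine variables, viewed as a section of $\cN$.

\end{document}
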